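# Dissociation Threshold and Self-Localization of Large Mesoscopic Molecular Ions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-size behavior of a molecular ion formed by one mobile ion and $N$ trapped bosons with contact repulsion $g$ in one dimension. Working from the full many-body Hamiltonian, we prove that the dissociation threshold is $N_c=A/g-B/\sqrt g+O(1)$ as $g\to0$. Both constants follow from one Gross-Pitaevskii equation, and the second term is caused by the ionic motion. We also prove that the width of the ion shrinks as $N^{-1/4}$ and that it vibrates with its bare mass at a frequency growing as $\sqrt N$. The picture of an ion carrying the total mass of the molecule therefore fails for large clusters. The results require that the mean-field energy be lowest with the ion at the trap center. We establish this for all sufficiently weak traps and, for monotone atom-ion potentials, for all traps.

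***Introduction.—*** An ion in a Bose fluid gathers atoms around itself. Gross described this in a frame attached to the ion [1], and Côté *et al.* predicted that in a condensate the gathered atoms can form a mesoscopic molecule [2]. Schurer, Negretti and Schmelcher computed the correlated ground state of such molecules in one dimension for atom numbers of order ten [3]. They located the dissociation threshold $N_c$ and estimated it by $g(N_c-1)\approx\omega-\epsilon_1$, with $\omega$ the trap frequency and $\epsilon_1$ the dimer energy. They also observed self-localization of the ion and attributed it to an effective mass close to the total mass.

Later work treated three-dimensional ionic molecules by Monte Carlo and variational methods [4,5], and the ion-frame mean field remains in use for their dynamics [6]. For a zero-range impurity in one dimension, mean-field theory gives a critical number proportional to $1/g$ [7], which numerics at moderate $N$ support [8]. Self-localization has mostly been described by product states [9]. Rigorous results exist for impurities coupled weakly enough to obey a Fröhlich model [10], and for the chemical potential of a gas without an impurity [11]. Closest in spirit is the theorem of Myśliwy and Seiringer for a particle coupled linearly and strongly to a free field. Its energy is a classical term plus a zero-point term, up to $O(1)$ [12].

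In this work, we find the threshold of the model of Ref. [3] up to a bounded number of atoms, together with the width and the dynamical response of the ion. An energy expansion with $O(1)$ error does not suffice for this, since it leaves an uncertainty in $N_c$ as large as the recoil shift itself. The central step is instead to control the chemical potential to $O(1/N)$. All proofs are in the Supplemental Material below.

***Setup.—*** We set $\hbar$ and the atomic mass to one. The ion has mass $M$, position $y$ and momentum $p$. With $h_0=-\frac12\partial_x^2+\frac12\omega^2x^2$,

$$H=\frac{p^2}{2M}+\frac{M\omega_I^2y^2}{2}+\sum_{i=1}^N\big[h_{0,i}+V(x_i-y)\big]+g\sum_{i<j}\delta(x_i-x_j),\tag{1}$$

where $\omega,\omega_I>0$ and $g\ge0$. The potential $V\not\equiv0$ is even and smooth, all its derivatives are bounded, and $|V|\le C_0/x^4$. This includes the regularized polarization potential with a repulsive core [13]. We write $E_N$ and $\Psi$ for the ground-state energy and the positive ground state.

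Put $\lambda=g(N-1)$. For a bounded potential $W$, let $e[W]$ be the minimum of

$$\mathcal E_W[f]=\langle f,(h_0+W)f\rangle+\frac\lambda2\int f^4,\qquad\|f\|=1 .$$

For $W=V$, denote the minimum by $e$, the positive minimizer by $\varphi$, its density by $\rho=\varphi^2$ and its chemical potential by $\mu_0(\lambda)$. Define

$$h=h_0+V+\lambda\rho-\mu_0,\qquad L=h+2\lambda\rho .$$

Let $\eta$ be the even function with $\langle\varphi,\eta\rangle=1$ and $L\eta\propto\varphi$. The results involve

$$\kappa=\int V''\rho,\qquad \nu=\langle\eta,V''\varphi\rangle,\qquad\Omega=\sqrt{N\kappa/M}.\tag{2}$$

If $h_0+V$ has a negative eigenvalue, $\mu_0$ vanishes at a unique value $\lambda=A>0$.

Let $e_\lambda(y)=e[V(\cdot-y)]$ be the mean-field energy with the ion held at $y$. We use two one-body conditions, which say that the ion prefers the trap center:

- **(S)** $e_\lambda(y)\ge e_\lambda(0)+c\min(y^2,1)$ for some $c>0$ and all $y$.
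- **(S′)** $\lambda e_\lambda(y)$ attains its global minimum only at $(\lambda,y)=(A,0)$.

Section S6 proves (S) for $0\le\lambda\le A$, and (S′), in two cases:

1. $-\frac12\partial_x^2+V$ has a bound state and $\omega$ is sufficiently small.
2. $V$ is nondecreasing in $|x|$ and $\omega$ is arbitrary. Here (S) holds for all $\lambda$.

Condition (S) implies $\kappa>0$. All expansions in $N$ below hold uniformly for $\lambda$ in any compact set on which (S) holds. This set may include $\lambda=0$.

***Phase Diagram.—*** As in Ref. [3], the phases are distinguished by the sign of the chemical potential. We find

$$\mu(N)\equiv E_{N+1}-E_N=\mu_0(\lambda)+\frac{\nu}{4M\Omega}+O(N^{-1}).\tag{3}$$

The second term, of order $N^{-1/2}$, arises because the zero-point motion of the ion smears the potential felt by the atoms.

Let $N_c$ be any atom number minimizing $E_N$ at fixed $g$. If (S) holds at $\lambda=A$ and (S′) holds, then as $g\to0$

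$$\boxed{N_c=\frac Ag-\frac B{\sqrt g}+O(1).}\tag{4}$$

Every sign change of $\mu(N)$ with $gN$ near $A$ lies within $O(1)$ of this value. The constants are

$$A=\int\Phi^2,\qquad B=\frac{\int V''\Phi Z}{2\sqrt{M\int V''\Phi^2}},\tag{5}$$

where $\Phi>0$ and $Z$ are the decaying solutions of

$$(h_0+V+\Phi^2)\Phi=0,\qquad(h_0+V+3\Phi^2)Z=\Phi .$$

Thus $N_c$ scales as $1/g$, as estimated in Ref. [3]. The coefficient, however, is that of a static ion and does not depend on $M$. The recoil shifts the threshold by a number of atoms proportional to $\sqrt{N_c/M}$.

The constant $B$ has the sign of $\nu$. Since $\nu=\kappa>0$ at $\lambda=0$, recoil lowers $N_c$ at least when $A$ is small.

***Molecular Structure.—*** The energy and the number of atoms outside the orbital $\varphi$ satisfy

$$E_N=Ne+\tfrac12\Omega+O(1),\qquad\Big\langle\sum_i\big(1-|\varphi\rangle\langle\varphi|\big)_i\Big\rangle=O(1).\tag{6}$$

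The laboratory-frame product of $\varphi^{\otimes N}$ with a Gaussian for the ion reproduces this energy up to $O(1)$.

The Gross ansatz $f_I(y)\prod_if(x_i-y)$ does not. Its ionic kinetic energy is at least $N\,\mathrm{Var}_f(p_x)/2M$, and by (S) its remaining energy is at least $Ne$. At energies of order $N$ the trap bounds $\mathrm{Var}_f(x)$, so the uncertainty relation bounds $\mathrm{Var}_f(p_x)$ from below. The Gross energy is therefore too high by an amount proportional to $N$. The ranking of the two ansatz classes found in Ref. [3] reverses for large molecules.

***Self-Localization.—*** The ionic variance is

$$\sigma_I^2=\langle y^2\rangle=\frac1{2\sqrt{MN\kappa}}+O(N^{-1}).\tag{7}$$

For $\omega_I=\omega$ the center of mass $X$ separates, and

$$\sigma_I^2=\frac1{2(M+N)\omega}+\langle(y-X)^2\rangle .$$

Reference [3] explained the localization at $g=0$ by the first term alone. By Eq. (7), that term supplies only a fraction $O(N^{-1/2})$ of the variance. The rest is the vibration of the ion inside its own cloud.

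The center-of-mass term equals the leading term of Eq. (7) at $N\approx M\kappa/\omega^2$. This number is large for a deep well, so there is no conflict with the numerics of Ref. [3].

***Low energy excitations.—*** For every $\varepsilon>0$ and all times $t$,

$$\langle y(t)y(0)\rangle=\frac1{2M\Omega}\Big[e^{-i\Omega t}+O\big(N^{-1/4}+N^\varepsilon|t|\big)\Big].\tag{8}$$

The linear response to a weak kick is twice the imaginary part of this function, up to sign. The ion thus responds as an oscillator with the bare mass $M$ and frequency $\Omega$, and it does so for a number of periods that is almost of order $\sqrt N$.

The effective parameters of Ref. [3] obey $m^*\omega^*=1/(2\sigma_I^2)$ by definition. Equation (7) gives $m^*\omega^*\simeq\sqrt{MN\kappa}$. Hence $m^*\simeq M+N$ and $\omega^*\simeq\omega$ cannot both persist at large $N$.

***Discussion and Experimental Realization.—*** Equations (3), (7) and (8) are linked, and the last two involve only $\kappa$. A measurement of the ionic vibration frequency therefore predicts the ionic width without a fit parameter. The regime is approached by lowering $g$, provided the system stays one-dimensional.

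As an illustration, take $V=-\frac32(1+x^2)^{-2}$ and set $\omega=0$ in Eq. (5). Then $\Phi=(1+x^2)^{-1/2}$ and $Z=(\Phi+\Phi^{-1})/3$, which gives

$$A=\pi,\qquad B=\frac16\sqrt{\frac{15\pi}{32M}} .$$

This only evaluates the formulas, because our proof needs $\omega>0$. We have not estimated the constants in the error terms, nor checked (S) and (S′) for the particular parameters of Ref. [3]. We make no quantitative claim at $N\approx10$.

***Conclusions.—*** We have determined the dissociation threshold of a large trapped molecular ion up to a bounded number of atoms. A single fast vibration of the ion accounts for the correction to the threshold, the self-localization and the response to a kick. The constant term in Eq. (4) and the threshold without a trap remain open here.

---

## Supplemental Material

Throughout, $C$ and $c$ denote positive constants independent of $N$.

### S1. Atoms in a static potential

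Let $\lambda$ and $\|W\|_\infty$ be bounded. In this section $\varphi$ and $h$ refer to $W$. Put

$$P=|\varphi\rangle\langle\varphi|,\quad Q=1-P,\quad D=(1-\partial_x^2)^{1/2},\quad K=\sum_ih_i .$$

The operator $h$ has a uniform gap above its ground state $\varphi$. Otherwise, since $h_0$ has compact resolvent, a weak-$*$ limit of the potentials would have a degenerate ground state. Consequently,

$$Q(1-\partial_x^2+x^2)Q\le Ch .$$

Since $QLQ\ge cQ$, the implicit function theorem makes $\varphi$, $\mu_0$ and $e$ smooth in $(\lambda,W)$. It also follows that $\eta$ is well defined.

For a normalized state $\Psi$ that is symmetric in the atoms, put $k=\langle K\rangle+1$. Then $\|D_1Q_1\Psi\|^2\le Ck/N$. The next two lemmas adapt standard mean-field techniques [14,15] to the contact interaction.

**Lemma 1.** (a) Consider operators $T_j$ indexed by some of the atoms. Suppose that $P_jT_jP_j=0$, that $\|T_jD_j^{-1}\|\le1$, and that $T_j$ commutes with $Q_i$ for every other index $i$ of the family. Then $\|\sum_jT_j\Psi\|^2\le CNk$.

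(b) Let $X$ be a Hermitian, exchange-symmetric two-body form with $|\langle u,Xv\rangle|\le a\|D_1u\|\|D_1v\|$. Let $\bar X$ be its average over one atom in the state $\varphi$, and put

$$X^\circ=X-\bar X_1-\bar X_2+\langle\varphi,\bar X\varphi\rangle .$$

Then $|\langle X^\circ_{12}\rangle|\le Cak/N$.

*Proof.* (a) Write $T_j=T_jQ_j+R_j$ with $R_j=Q_jT_jP_j$. The first parts contribute at most $N\|D_1Q_1\Psi\|\le C\sqrt{Nk}$ to the norm. The $R_j$ are bounded, and for $i\ne j$

$$|\langle R_i\Psi,R_j\Psi\rangle|=|\langle R_iQ_j\Psi,R_jQ_i\Psi\rangle|\le Ck/N .$$

Summing over $i,j$ proves (a).

(b) We have $\|\bar X\|\le Ca$, so $X^\circ$ obeys the same form bound with $Ca$ in place of $a$. Also $P_1X^\circ P_1=P_2X^\circ P_2=0$. Hence

$$\langle X^\circ_{12}\rangle=\langle Q_1X_{12}^\circ Q_1\rangle+\frac2{N-1}\mathrm{Re}\Big\langle D_1Q_1\Psi,\sum_{j\ge2}T_j\Psi\Big\rangle,$$

with $T_j=D_1^{-1}X^\circ_{1j}P_1$. The first term is at most $Cak/N$. Since $\|T_j\|\le Ca$, part (a) gives the same bound for the second. ∎

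For real $\Psi$, let $\gamma$ be the one-body density matrix with unit trace and put $\xi=Q\gamma\varphi$. Let $Y$ be a real symmetric one-body operator, form-bounded by $1-\partial_x^2+x^2$, and let $X$ be real and as in (b) with $a\le C$. Inserting $P+Q$ around $Y$ and using (b) gives

$$\begin{aligned}\langle Y_1\rangle&=\langle\varphi,Y\varphi\rangle+2\langle\xi,Y\varphi\rangle+O(k/N),\\ \langle X_{12}\rangle&=\langle\varphi,\bar X\varphi\rangle+4\langle\xi,\bar X\varphi\rangle+O(k/N).\end{aligned}\tag{S1}$$

Each expectation is thus its value in the product state $f^{\otimes N}$, expanded to first order around $f=\varphi$ in the direction $\xi$.

**Lemma 2.** On symmetric states,

$$H^W\equiv\sum_i(h_0+W)_i+g\sum_{i<j}\delta(x_i-x_j)\ \ge\ Ne[W]+\tfrac12K-C .$$

*Proof.* We have the identity $H^W=Ne[W]+K+g\sum_{i<j}\delta^\circ_{ij}$. Let $\delta_\ell$ be a normalized Gaussian of width $\ell$. The function $\delta_\ell^\circ(x,x')$ is a positive-definite kernel bounded by $C/\ell$, so

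$$g\sum_{i<j}\delta_\ell^\circ(x_i,x_j)\ge-\frac g2\sum_i\delta_\ell^\circ(x_i,x_i)\ge-\frac C\ell .$$

Products of $H^1(\mathbb R)$ functions are Hölder continuous with exponent $1/2$. Therefore $\delta-\delta_\ell$ satisfies Lemma 1(b) with $a=C\sqrt\ell$, and it contributes at least $-C\sqrt\ell\,k$. Choose $\ell$ small and fixed. ∎

### S2. Energy and ionic width

From now on $\varphi$, $h$ and $K$ refer to $W=V$, and $\Psi$ is the ground state of Eq. (1). Second-order perturbation theory and reflection symmetry give

$$\begin{aligned}e[V+tV']&=e-\tfrac12\chi t^2+O(t^4),\\ e_\lambda(y)&=e+\tfrac12(\kappa-\chi)y^2+O(y^4),\end{aligned}\tag{S2}$$

where $\chi=2\langle V'\varphi,L^{-1}V'\varphi\rangle>0$ and $L^{-1}$ acts on odd functions. Thus (S) implies $\kappa>\chi$.

Condition (S) persists under small changes of $\lambda$. Near $y=0$ this follows from Eq. (S2). Elsewhere it holds because $\partial_\lambda e_\lambda(y)$ is bounded uniformly in $y$.

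Define $b=\sqrt{M\Omega/2}\,y+ip/\sqrt{2M\Omega}$ and

$$S_n=\sum_i\Big[V^{(n)}(x_i)-\int V^{(n)}\rho\Big].$$

The subtracted mean vanishes for odd $n$. Taylor's formula gives

$$\sum_i[V(x_i-y)-V(x_i)]=\tfrac12M\Omega^2y^2-yS_1+\tfrac12y^2S_2-\tfrac16y^3S_3+O(Ny^4).\tag{S3}$$

Using $\varphi^{\otimes N}$ times the vacuum of $b$ as a trial state yields

$$E_N\le Ne+\tfrac12\Omega+C.\tag{S4}$$

*Moments of the ion position.* Lemma 2 at fixed $y$, together with (S) and Eq. (S4), gives

$$H-E_N\ge cN\min(y^2,1)-C\sqrt N .$$

For a function $f(y)$ we have $\langle f\Psi,(H-E_N)f\Psi\rangle=\langle f'^2\rangle/2M$. All moments of $y$ are finite because of the ion trap, so we may take $f=z^n$ with $z=N^{1/4}y$. This gives

$$\Big\langle z^{2n}\big[c\min(z^2,\sqrt N)-C\big]\Big\rangle\le\frac{n^2}{2M}\langle z^{2n-2}\rangle .$$

For large $N$ the bracket exceeds one outside a fixed interval of $z$. Induction on $n$ yields

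$$\langle y^{2n}\rangle\le C_nN^{-n/2}.\tag{S5}$$

*Energy cost of a force on the ion.* Let $F=S_1/N$. For a small fixed $r>0$, write $[s]$ for the point of $[-r,r]$ nearest to $s$. We claim

$$H^V\ge Ne-C+N\Big(\frac1{2\chi}-C_1r^2\Big)[F]^2,\tag{S6}$$

with $C_1$ independent of $r$.

Take a smooth $\theta$ supported in $[-1,1]$ with $\int\theta^2=1$, and put $\theta_s=N^{1/4}\theta(\sqrt N(F-s))$. Then $\int\theta_s^2\,ds=1$. Since $\sum_i(\partial_iF)^2\le C/N$, the IMS localization formula [16] gives

$$H^V\ge\int\theta_sH^V\theta_s\,ds-C .$$

For each $s$, write $H^V=H^{V+tV'}-tNF$ with $t=-[s]/\chi$. Lemma 2 and Eq. (S2) bound this from below by

$$Ne-C+\frac N\chi\Big([s]F-\frac{[s]^2}2\Big)-CN[s]^4 .$$

On the support of $\theta_s$ we have $|F-s|\le N^{-1/2}$, which is less than $r$ for large $N$. Hence $[s](F-[F])\ge0$, and

$$[s]F-\frac{[s]^2}2\ge\frac{[F]^2}2-\frac1{2N},\qquad[s]^4\le2r^2\Big([F]^2+\frac1N\Big).$$

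This proves Eq. (S6).

*Lower bound.* Lemma 1(a) gives $\|S_n\Psi\|\le C\sqrt{Nk}$. With Eqs. (S3) and (S5),

$$E_N=\Omega\big(\langle b^\dagger b\rangle+\tfrac12\big)+\langle H^V\rangle-N\langle yF\rangle+O(\sqrt k).$$

The operator $F$ commutes with $b$, so completing the square gives, for $0<\varepsilon<1$,

$$Ny[F]\le(1-\varepsilon)\Omega b^\dagger b+\frac{N[F]^2}{2\kappa(1-\varepsilon)} .$$

The difference $F-[F]$ is bounded and vanishes unless $[F]^2=r^2$. Therefore

$$|y(F-[F])|\le\varepsilon[F]^2+C_{\varepsilon,r}\,y^4 .$$

Bound $\varepsilon H^V$ by Lemma 2 and $(1-\varepsilon)H^V$ by Eq. (S6). Because $\chi<\kappa$, the total coefficient of $[F]^2$ is nonnegative for small $r$ and $\varepsilon$. We obtain

$$E_N\ge Ne+\tfrac12\Omega+\varepsilon\Omega\langle b^\dagger b\rangle+\tfrac\varepsilon2k-C\sqrt k .$$

Comparison with Eq. (S4) gives

$$k\le C,\qquad\Omega\langle b^\dagger b\rangle\le C,\tag{S7}$$

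and proves Eq. (6).

*Width.* Let $S=\sum_iY_i$, with $Y$ bounded, Hermitian and of zero mean in $\varphi$. Then $\|S\Psi\|\le C\sqrt N$, and

$$\langle yS\rangle,\ \langle y^2S\rangle,\ \langle y^3S\rangle=O(1).\tag{S8}$$

The last two follow from Eq. (S5). For the first, use Eq. (S7) in $\langle yS\rangle=2\,\mathrm{Re}\langle b\Psi,S\Psi\rangle/\sqrt{2M\Omega}$.

The virial identity for the ion reads

$$\frac{\langle p^2\rangle}M=M\omega_I^2\langle y^2\rangle-\Big\langle y\sum_iV'(x_i-y)\Big\rangle .$$

By Taylor expansion and Eq. (S8), its right side is $M\Omega^2\sigma_I^2+O(1)$. Equation (S7) also gives $\langle p^2\rangle/M+M\Omega^2\sigma_I^2=\Omega+O(1)$. Hence $M\Omega^2\sigma_I^2=\Omega/2+O(1)$, which is Eq. (7).

### S3. Chemical potential

Put

$$m_N=\mu_0+\tfrac12\kappa\sigma_I^2+2\lambda\langle\xi,\varphi^3\rangle .$$

*Adding an atom.* The bosonic ground state is also the lowest state without a symmetry constraint. We may therefore use $\Psi\,\varphi(x_{N+1})$ as a trial state. By Eqs. (S1) and (S5),

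$$\begin{aligned}E_{N+1}-E_N&\le\langle\varphi,h_0\varphi\rangle+\Big\langle\int V(x-y)\rho(x)\,dx\Big\rangle+gN\langle\rho(x_1)\rangle\\&=m_N+O(N^{-1}).\end{aligned}$$

*Removing an atom.* The terms of $H$ that do not involve atom 1 are bounded below by $E_{N-1}$. Thus

$$E_N-E_{N-1}\ge\langle h_{0,1}+V(x_1-y)\rangle+\lambda\langle\delta(x_1-x_2)\rangle=m_N+O(N^{-1}).$$

The last step uses Eqs. (S1), (S3) and (S8), together with $(h_0+V)\varphi=\mu_0\varphi-\lambda\varphi^3$. The terms linear in $\xi$ add up to $(4-2)\lambda\langle\xi,\varphi^3\rangle$.

*Determining $\langle\xi,\varphi^3\rangle$.* Let $w=\varphi-\eta$, which is even and orthogonal to $\varphi$, and set $J=|w\rangle\langle\varphi|-|\varphi\rangle\langle w|$. The ground-state energy is stationary under the unitary group $\exp(t\sum_iJ_i)$, so

$$\Big\langle\Big[H,\sum_iJ_i\Big]\Big\rangle=0 .$$

Equation (S1) applies to the contribution of $H^V$, because $J$ is bounded on both $L^2$ and $H^1$ and $[h_0+V,J]$ is bounded. Per atom, the value of this contribution in $f^{\otimes N}$ is

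$$2\big\langle(h_0+V+\lambda f^2)f,\,Jf\big\rangle .$$

This vanishes at $f=\varphi$. Its derivative there along $\xi$ is $2\langle\xi,Lw\rangle=4\lambda\langle\xi,\varphi^3\rangle$, since $L\varphi=2\lambda\varphi^3$ and $L\eta\propto\varphi$.

For the remaining coupling, expand $V(x-y)-V(x)$ as in Eq. (S3). The bounded operator $[V^{(n)},J]$ has mean $2\langle w,V^{(n)}\varphi\rangle$ in $\varphi$. This is zero for $n=1,3$ and equals $2(\kappa-\nu)$ for $n=2$. By Eq. (S8), the coupling contributes $\sigma_I^2(\kappa-\nu)+O(N^{-1})$ per atom. Therefore

$$4\lambda\langle\xi,\varphi^3\rangle=(\nu-\kappa)\sigma_I^2+O(N^{-1}),$$

and with Eq. (7),

$$m_N=\mu_0+\frac{\nu}{4M\Omega}+O(N^{-1}).$$

The right side changes by $O(N^{-1})$ when $N\to N+1$ at fixed $g$. The addition bound at $N$ and the removal bound at $N+1$ then prove Eq. (3).

### S4. Threshold

We first show that $gN_c\to A$. Fix $\lambda_1>A$ so large that $e_{\lambda_1}(y)\ge1$ for all $y$.

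If $g(N-1)>\lambda_1$, lowering $g$ to $\lambda_1/(N-1)$ and using Lemma 2 gives $E_N\ge N-C$. This is positive when $g$ is small. If $g(N-1)\le\lambda_1$, Lemma 2 gives

$$gE_N\ge\inf_y\lambda e_\lambda(y)-Cg .$$

On the other hand, Eq. (S4) with $N$ near $A/g$ gives $gE_{N_c}\le Ae_A(0)+o(1)$. Here $Ae_A(0)<0$, because $\partial_\lambda[\lambda e_\lambda(0)]=\mu_0<0$ on $[0,A)$. For large $|y|$ we have $e_\lambda(y)>0$. Compactness and (S′) therefore force $gN_c\to A$.

Equation (3) now applies near $N_c$. At any sign change of $\mu(N)$ it gives

$$\mu_0(\lambda)+\frac{\nu\sqrt g}{4\sqrt{M\lambda\kappa}}=O(g).\tag{S9}$$

Let $\alpha=\langle\varphi,L^{-1}\varphi\rangle>0$. Differentiating the Gross-Pitaevskii equation for $\sqrt\lambda\,\varphi$ gives $\mu_0'=1/(2\lambda\alpha)$. Equation (S9) first implies $\lambda-A=O(\sqrt g)$. Expanding around $A$ then gives

$$\lambda=A-\frac{A\alpha\nu}{2\sqrt{MA\kappa}}\sqrt g+O(g).$$

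At $\lambda=A$ we have $\Phi=\sqrt A\,\varphi$ and $Z=\sqrt A\,\alpha\eta$, so the coefficient of $\sqrt g$ is $-B$. This proves Eq. (4).

### S5. Ionic response

Commuting $H$ with $b^\dagger$ gives

$$(H-E_N-\Omega)\,b^\dagger\Psi=\frac{(-S_1+R)\Psi}{\sqrt{2M\Omega}},$$

where

$$R=yS_2-\tfrac12y^2S_3+M\omega_I^2y+O(N|y|^3).$$

By Eq. (S5), the region $|y|>N^{\varepsilon-1/4}$ has weight smaller than any power of $N$, even after multiplication by powers of $y$. Splitting at this value and using $\|S_n\Psi\|\le C\sqrt N$ and $|S_n|\le CN$, we get $\|R\Psi\|\le CN^{1/4+\varepsilon}$ for small $\varepsilon$.

Next, $[H,S_1]=-\sum_i(V''\partial_x+\frac12V''')_i$. The summand has zero mean in $\varphi$, so Lemma 1(a) gives $\|[H,S_1]\Psi\|\le C\sqrt N$. Define

$$\Gamma=\Big(b^\dagger-\frac{S_1}{\Omega\sqrt{2M\Omega}}\Big)\Psi .$$

The terms proportional to $S_1\Psi$ cancel, and

$$\|(H-E_N-\Omega)\Gamma\|=\frac{\big\|\big(R-\Omega^{-1}[H,S_1]\big)\Psi\big\|}{\sqrt{2M\Omega}}\le CN^\varepsilon .$$

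Hence $\|e^{-i(H-E_N)t}\Gamma-e^{-i\Omega t}\Gamma\|\le CN^\varepsilon|t|$. By Eq. (S7), $\|\sqrt{2M\Omega}\,y\Psi-\Gamma\|\le CN^{-1/4}$ and $\|\Gamma\|=1+O(N^{-1/4})$. Equation (8) follows.

### S6. Validity of (S) and (S′)

*A sufficient criterion.* Let $0\le\lambda\le A$, so that $e\le\mu_0\le0$, and define the even function

$$\tau(x)=\frac1{\rho(x)}\int_x^\infty s\rho(s)\,ds .$$

We show that $\tau<1/(2\omega)$ everywhere is sufficient. Measure $x$ from the ion position $y$, and write a normalized trial orbital as $f=\varphi v$. Its energy exceeds $e$ by

$$\frac12\int\rho v'^2+\frac\lambda2\int(f^2-\rho)^2+\omega^2\int\Big(xy+\frac{y^2}2\Big)f^2 .$$

Integration by parts gives $\int xf^2=2\int\tau\rho vv'$. Completing the square in $v'$ bounds the excess from below by

$$\frac\lambda2\int(f^2-\rho)^2+\frac{\omega^2y^2}2\int(1-4\omega^2\tau^2)f^2 .$$

The minimizing $f$ depends continuously on $y$, and $e_\lambda(y)\to e[0]>0$ as $|y|\to\infty$. This gives (S). At $\lambda=A$ we have $\mu_0=0$, so the same calculation holds for $f$ of any norm. This gives (S′).

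*Weak traps.* Put $\Phi=\sqrt\lambda\,\varphi$, $\mu_0=-\beta^2/2$ and $U=V+\Phi^2+\beta^2/2$. Then $\varphi''/\varphi=\omega^2x^2+2U$. We claim that for small $\omega$

$$U+\frac\omega2\ge c\,(x^{-2}+\omega)\qquad\text{for }x\ge x_1,\tag{S10}$$

with $c$ and $x_1$ independent of $\omega$ and of $\lambda\in[0,A]$.

Let $-\beta_0^2$ be the lowest eigenvalue of $-\frac12\partial_x^2+V$. For $\beta\ge\beta_0$ the claim is immediate.

For $\beta<\beta_0$, use the comparison principle for the repulsive Gross-Pitaevskii equation, by which a decaying subsolution lies below the positive solution. It shows that $\Phi$ is bounded below by the solution at $\beta_0$ and at a fixed small $\omega_0\ge\omega$. Moreover, $\psi=ax^{-1}e^{-\omega x^2/2-\beta x}$ satisfies

$$\psi''/\psi\ge2x^{-2}+\omega^2x^2+\beta^2 .$$

So $\psi$ is a subsolution for $x\ge x_0=\sqrt{2C_0}$ whenever $a^2\le\frac12$. For a small $a$, independent of $\omega$ and $\beta$, we have $\psi(x_0)\le\Phi(x_0)$, and hence $\Phi\ge\psi$ beyond $x_0$. It follows that

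$$x^2\Big(\Phi^2+\frac{\beta^2}2+\frac\omega4\Big)\ge a^2e^{-\omega x^2-2\beta x}+\frac{\beta^2x^2}2+\frac{\omega x^2}4\ge2c .$$

Together with $|V|\le C_0/x^4$, this proves Eq. (S10).

For a small fixed $q\in(0,1)$, Eq. (S10) shows that $\psi_q=x^{-q}e^{-\omega x^2/2}$ obeys $\psi_q''/\psi_q\le\varphi''/\varphi$ on $[x_1,\infty)$. The Wronskian $\psi_q\varphi'-\varphi\psi_q'$ therefore increases to zero, so $\varphi/\psi_q$ is nonincreasing. For $x\ge x_1$,

$$\tau(x)\le x^{2q}e^{\omega x^2}\int_x^\infty s^{1-2q}e^{-\omega s^2}ds<\frac1{2\omega},$$

and in particular $\tau(x_1)\le C\omega^{q-1}$.

The maximum principle bounds $\Phi^2$ and $\beta^2/2$ by $\|V\|_\infty$. By Harnack's inequality, $\rho$ then varies by a bounded factor on $[0,x_1]$. On that interval $\tau\le C(1+\omega^{q-1})$, which is less than $1/(2\omega)$ for small $\omega$. The criterion is satisfied.

*Monotone potentials.* Symmetric decreasing rearrangement [17] gives $e_\lambda(y)\ge e_\lambda(0)$. Equality in the trap term forces the minimizer to be symmetric decreasing, and hence equal to $\varphi$. It would then solve the Gross-Pitaevskii equation with both $V$ and $V(\cdot-y)$, so $y=0$. Also $e_\lambda(y)\to e[0]>e$ as $|y|\to\infty$.

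Differentiating the Gross-Pitaevskii equation gives $L\varphi'=-(V'+\omega^2x)\varphi$. Since $\kappa=-2\langle V'\varphi,\varphi'\rangle$,

$$\kappa-\chi=2\omega^2\langle V'\varphi,L^{-1}x\varphi\rangle>0 .$$

The sign follows because $V'\ge0$ on $x>0$, where $L^{-1}$ with a Dirichlet condition has a positive kernel. This proves (S). Since $\lambda e_\lambda(0)$ is strictly convex with its minimum at $A$, (S′) follows as well.
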